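\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Einf}{\mathcal{E}_\infty}
\newcommand{\Per}{\mathrm{Per}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Stationary random manifolds up to diffeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that three classes of infinite-volume random manifolds coincide up to diffeomorphism in every dimension $n\ge2$: stationary ones, unimodular ones, and Benjamini--Schramm limits of closed manifolds. The infinite-volume ends can be preserved, except precisely when there are at least three of them and some end is distinguished. In particular, the Aldous--Lyons conjecture holds for manifolds after an ends-preserving change of metric. The exception is genuine: we construct a stationary random hyperbolic $3$-manifold which is not homeomorphic to any unimodular random hyperbolic manifold.
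\end{abstract}

\maketitle

\section{Introduction}

A \emph{random manifold} is a probability measure on the space of pointed, connected, complete Riemannian $n$-manifolds. There are three standard ways to say that its base point is typical. It may be a \emph{Benjamini--Schramm limit}, that is, a weak limit of closed connected manifolds with uniformly chosen base points. It may be \emph{unimodular}, that is, satisfy the mass transport principle. Or it may be \emph{stationary} under a random walk of the base point.

Each condition implies the next, and neither converse is to be expected. Stationary measures need not be unimodular, and the Aldous--Lyons conjecture, which predicted the remaining converse for graphs, is false \cite{BCLV,BCV}.

Topology seems to see less of the difference. Levit and Silman \cite{LS} showed that a stationary random manifold has $0,1,2$ or a Cantor space of infinite-volume ends. They pointed out that this list, and their list of stationary surfaces, are those found by Biringer and Raimbault \cite{BR} in the unimodular case. In dimension three and higher there is no short list of topological types to compare. We compare the random manifolds directly instead.

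Write $\Einf(g)$ for the set of ends of $M$ which have infinite volume in the metric $g$.

\begin{definition}
Let $\nu$ be a random manifold of infinite volume. A \emph{model} of $\nu$ is a random quadruple $(M,g,g',p)$, where $g$ and $g'$ are complete metrics on $M$, such that:
\begin{enumerate}
\item the law of $(M,g,p)$ has the same null sets as $\nu$;
\item the quadruple is unimodular with respect to the volume of $g'$;
\item $(M,g')$ almost surely has infinite volume.
\end{enumerate}
The model \emph{preserves ends} if $\Einf(g')=\Einf(g)$ almost surely. It is \emph{sofic} if the law of $(M,g',p)$ is a Benjamini--Schramm limit.
\end{definition}

Thus a model has the same almost sure topological properties as $\nu$. Call $\nu$ \emph{focal} if, with positive probability, $M$ has at least three infinite-volume ends and an end of $M$ can be chosen in a Borel and isometry-invariant way, independently of the base point. Our main result is the following.

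\begin{theorem}\label{thm:main}
Let $\nu$ be a stationary random $n$-manifold of infinite volume, where $n\ge2$. Then $\nu$ has a sofic model. Moreover, the following are equivalent:
\begin{enumerate}
\item $\nu$ is not focal;
\item $\nu$ has a model which preserves ends;
\item $\nu$ has a sofic model which preserves ends.
\end{enumerate}
\end{theorem}

So a distinguished end is the only obstruction to passing from stationarity to finite approximation while retaining the topology and the infinite-volume ends. The theorem has content for unimodular measures too, as these are their own models.

\begin{cor}[Aldous--Lyons up to diffeomorphism]\label{cor:AL}
Every unimodular random $n$-manifold of infinite volume, $n\ge2$, has a sofic model which preserves ends.
\end{cor}

\subsection{Stationary random hyperbolic $3$-manifolds}
The metrics produced by Theorem \ref{thm:main} come with no curvature bounds. Our second result shows that they cannot in general be taken hyperbolic, even if $\nu$ is. It also shows that from dimension three on, the distinguished end may be visible in the homeomorphism type.

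\begin{theorem}\label{thm:example}
For every $n\ge3$ there are a stationary random $n$-manifold $\nu$ with a Cantor space of infinite-volume ends, and a class $\mathcal C$ of manifolds, closed under homeomorphism and containing $\nu$-almost every manifold, with the following properties.
\begin{enumerate}
\item Almost surely, a unimodular random manifold which belongs to $\mathcal C$ has at most two infinite-volume ends.
\item If $n=3$ then $\nu$ is hyperbolic, whereas a unimodular random hyperbolic $3$-manifold almost surely does not belong to $\mathcal C$.
\end{enumerate}
\end{theorem}

The agreement between the stationary and the unimodular types of hyperbolic surfaces in \cite{LS} therefore does not extend to dimension three.

\subsection{Method of proof}
We first produce a measure which satisfies the mass transport principle but may be infinite. We then make it finite by passing to a metric of the form
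\[ g'=h^2g+(\mathrm{d}\log h)^2 . \]
This metric is complete for every smooth $h>0$. Its volume density is at most $h+|\mathrm{d}h|$ when $h\le1$ and $n\ge2$.

The infinite measure comes from two sources. The first is the Maharam extension of $\nu$. We show that its infinite-volume ends do not depend on the extra parameter, and that they form either all of $\Einf(g)$ or a single end. The second source is an invariant random family of points indexed by a free group. Such a family allows us to assemble closed manifolds along finite Schreier graphs. A subordinated random walk gives a family indexed by $\ZZ$. To reach every point of a Cantor space of ends we use a branching random walk indexed by a free group of infinite rank.

\subsection{Related works}
The study of the topology of generic leaves goes back to Ghys \cite{Ghys}, who treated Garnett's harmonic measures \cite{Gar} on compact laminations. Stationary random manifolds were introduced by Lessa \cite{Les}. Further results on ends appear in \cite{Cur,HK,GLLN}. Ab\'ert and Biringer \cite{AB} developed the theory of unimodular random manifolds and raised the manifold version of the question of Aldous and Lyons \cite{AL}. For counterexamples in the continuous setting see Gelander \cite{Gel}.

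Several of our ingredients are known ideas in a new setting. Theorem \ref{thm:nocore} is the no geometric core principle of \cite{LS}. We give a different proof because we also need a weighted form. The harmonic cocycle of \S\ref{sec:walks} is standard \cite{Gar,BC}, and the extension used in \S\ref{sec:maharam} is due to Maharam \cite{Mah}. Corollary \ref{cor:nonfocal} is a form of a theorem of Adams \cite{Ada}. The interaction between ends and Radon--Nikodym cocycles of graphs is studied by Chen, Terlov and Tserunyan \cite{CTT}. The first step of \S\ref{sec:closed} is the finite approximation of free group actions due to Bowen \cite{Bow} and Elek--Lippner \cite{EL}. The example in \S\ref{sec:example} is inspired by Hirsch's foliation \cite{Hir}.

\section{Random walks on random manifolds}\label{sec:walks}

\subsection{Manifolds and their ends}
Throughout, $n\ge2$. Manifolds are connected and metrics are complete unless we say otherwise. We write $B(x,r)$ for a closed ball and $\mathrm{d}x$ for Riemannian volume.

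Let $\MM_k$ be the space of isometry classes of $n$-manifolds with $k$ base points, in the smooth topology, and let $\MM=\MM_1$. This is a Polish space \cite{AB}. Given $A\subset\MM$ and a manifold $M$, we also write $A$ for $\{x\in M:(M,x)\in A\}$. Similarly, a function on $\MM$ defines a function on every manifold. A set is \emph{saturated} if membership in it does not depend on the base point. Manifolds will sometimes carry \emph{marks}, such as a second metric or a discrete subset, and the same conventions apply to them.

A \emph{region} is an open set with compact boundary. An \emph{end neighborhood} is an unbounded component $V$ of the complement of a ball. Such a $V$ has infinite volume if and only if it contains an infinite-volume end. The set $\Einf(g)$ is closed, and it is non-empty if $M$ has infinite volume.

We repeatedly use the fact that $M\setminus V$ is connected whenever $V$ is a component of the complement of a ball. In particular, a ball contained in $V$ cannot separate two ends lying outside $V$.

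\subsection{Stationarity and mass transport}
Let $K$ be the geodesic random walk: choose a uniform direction and follow it for a uniform time in $[0,1]$. It has a density $k(x,y)$ with respect to volume, which is symmetric by Liouville's theorem. The density vanishes if $d(x,y)>1$. If $x$ ranges over a compact set, then $k(x,\cdot)$ is bounded below by a positive constant almost everywhere on $B(x,1)$. In particular $\sum_{j\ge1}2^{-j}K^j_x$ is equivalent to volume.

A random manifold $\nu$ is \emph{stationary} if it is invariant under moving the base point by $K$. A $\sigma$-finite measure $\lambda$ on marked pointed manifolds is \emph{unimodular} if
\[ \iint F(M,q,p)\dd q\dd\lambda(M,p)=\iint F(M,p,q)\dd q\dd\lambda(M,p) \]
for all measurable $F\ge0$, which may depend on the marks. A unimodular probability measure is stationary, since $k$ is symmetric.

Let $\nu$ be stationary and let $N\subset\MM$ be Borel. Since $\nu(N)=\int K^j_p(N)\dd\nu$ for every $j$, we have
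\begin{equation}\label{eq:null}
\nu(N)=0\iff N\text{ has zero volume in $\nu$-almost every }M.
\end{equation}

\begin{prop}\label{prop:cocycle}
There is a Borel function $\Delta:\MM_2\to(0,\infty)$ such that for all Borel $F\ge0$
\begin{equation}\label{eq:mtp}
\iint F(M,q,p)\dd q\dd\nu=\iint F(M,p,q)\,\Delta(p,q)\dd q\dd\nu .
\end{equation}
For $\nu$-almost every $(M,p)$ we have $\Delta(p,y)=\Delta(p,x)\Delta(x,y)$ for almost all $(x,y)$, and $H=\Delta(p,\cdot)$ satisfies $KH=H$ almost everywhere.
\end{prop}

\begin{proof}
By \eqref{eq:null}, a subset of $\MM_2$ is null for $\mathrm{d}q\dd\nu(M,p)$ if and only if it defines a null subset of $M\times M$ for almost every $M$. This condition is symmetric in the two points. So the measure is equivalent to its flip, and we let $\Delta$ be the Radon--Nikodym derivative.

The three measures on $\MM_3$ obtained by choosing which point is the root are related by $\Delta$, so the chain rule gives the cocycle identity. Applying \eqref{eq:mtp} to $F(x,y)=k(x,y)f(x)$ and using stationarity gives $\int k(p,q)\Delta(p,q)\dd q=1$ almost surely. Together with the cocycle identity this shows that $KH=H$.
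\end{proof}

\begin{lemma}\label{lem:harmonic}
Let $H:M\to(0,\infty)$ satisfy $KH=H$ almost everywhere. Then $\int_VH=\infty$ for every region $V$ of infinite volume.
\end{lemma}

\begin{proof}
Let $B$ be a ball containing the $1$-neighborhood of $\partial V$. The lower bound on $k$ shows that $H\ge c$ almost everywhere on $B$ for some $c>0$. Put $w=\min(H,c)$ on $V$ and $w=c$ off $V$. Then $w=c$ on $B$, so $Kw\le w$ on $V$ and $Kw=w$ off $V$.

Suppose that $\int_VH<\infty$. Since $k$ is symmetric,
\[ \int_V(w-Kw)=\int_V\int_{M\setminus V}k(x,y)\bigl(w(x)-w(y)\bigr)\dd y\dd x=0, \]
because both points of a contributing pair lie in $B$. Hence $Kw=w$ almost everywhere. As $w$ attains its maximum on a set of positive volume, it is constant. So $H\ge c$ on $V$, which is a contradiction.
\end{proof}

\section{No geometric core}\label{sec:nocore}

In this section $\lambda$ is either a stationary random manifold with cocycle $\Delta$, or a marked unimodular probability measure with $\Delta\equiv1$.

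If $f\ge0$ is $\lambda$-integrable then almost surely
\begin{equation}\label{eq:locint}
f(\cdot)\,\Delta(p,\cdot)\text{ is locally integrable on }M.
\end{equation}
Indeed, \eqref{eq:mtp} shows that $\int_{B(p,r)}f(x)\Delta(p,x)/\vol B(x,r)\dd x$ has mean $\int f\dd\lambda$.

\begin{lemma}\label{lem:transport}
Let $f\ge0$ be $\lambda$-integrable and let $A$ be measurable. Almost surely, if $A$ has positive volume in $M$, then $\int_Vf(y)\Delta(p,y)\dd y<\infty$ for every region $V$ disjoint from $A$.
\end{lemma}

\begin{proof}
Let $d_A(y)$ be the infimum of the radii $r$ with $\vol(A\cap B(y,r))>0$. Let each point $y$ spread the mass $f(y)$ uniformly over $A\cap B(y,d_A(y)+1)$, and call the resulting density $T(y,a)$. By \eqref{eq:mtp} the function $R(a)=\int T(y,a)\Delta(a,y)\dd y$ is $\lambda$-integrable.

If $y\in V$ and $T(y,a)>0$, then a shortest path from $y$ to $a$ meets $\partial V$ at some point $z$. Since $d_A$ is $1$-Lipschitz, $d(z,a)\le d_A(z)+1$. So all the mass sent from $V$ lands in a bounded set $D$. The cocycle identity gives
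\[ \int_Vf(y)\Delta(p,y)\dd y\le\int_DR(a)\Delta(p,a)\dd a, \]
and the right side is finite by \eqref{eq:locint}.
\end{proof}

\begin{theorem}[No geometric core]\label{thm:nocore}
Let $A$ be measurable. Almost surely, if $A$ has positive volume in $M$, then $A\cap V$ is unbounded for every region $V$ of infinite volume.
\end{theorem}

\begin{proof}
Otherwise we may remove a ball from $V$ and assume that it misses $A$. Then Lemma \ref{lem:transport} with $f=1$ contradicts Lemma \ref{lem:harmonic}.
\end{proof}

\begin{cor}\label{cor:finite}
Let $\lambda$ be unimodular and let $f\ge0$ be $\lambda$-integrable. Almost surely $\int_Vf<\infty$ for every region $V$ of finite volume.
\end{cor}

\begin{proof}
For a small rational $a>0$ the set $A=\{x:\vol B(x,1)\ge a\}$ has positive volume. It meets $V$ in a bounded set. Apply \eqref{eq:locint} on a large ball and Lemma \ref{lem:transport} on the rest of $V$.
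\end{proof}

\section{Ends of unimodular manifolds}\label{sec:ends}

Let $\lambda$ be a marked unimodular probability measure of infinite volume. In this section its metric is called $g'$.

\subsection{Comparing two metrics}

\begin{lemma}\label{lem:compare}
Let $g$ be a second complete metric carried as a mark. Almost surely $\Einf(g')\subset\Einf(g)$, with equality if $|\Einf(g)|\le2$.
\end{lemma}

\begin{proof}
Balls in this proof are taken in $g$. For a small rational $a>0$ the set $\{x:\vol_gB(x,1)\ge a\}$ has positive volume. It meets every region of finite $g$-volume in a bounded set. By Theorem \ref{thm:nocore} such a region has finite $g'$-volume. This proves the inclusion.

As $\Einf(g')\ne\emptyset$, it remains to exclude the case $\Einf(g)=\{\xi,\eta\}$ and $\Einf(g')=\{\xi\}$. Suppose that $B(x,r)$ separates $\xi$ from $\eta$. Let $s(x)\in(0,\infty)$ be the $g'$-volume of the component of $M\setminus B(x,r)$ containing $\eta$. For suitable integers $r$ and $m$, the set $A$ of such points $x$ with $1/m\le s(x)\le m$ has positive volume.

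Let $x_i\in A$ converge to an end. The balls $B(x_i,r)$ eventually lie in any neighborhood $V$ of that end, and $M\setminus V$ is connected. So the end is $\xi$ or $\eta$. If it is $\eta$, the component of $\eta$ eventually lies in $V$, and $s(x_i)\to0$. If it is $\xi$, the component of $\eta$ eventually contains $M\setminus V$, and $s(x_i)\to\infty$. Both are impossible. Hence $A$ is bounded, contrary to Theorem \ref{thm:nocore}.
\end{proof}

\subsection{A forest of branch points}\label{sub:forest}
Assume that $|\Einf(g')|\ge3$ almost surely. After splitting $\lambda$ into countably many saturated pieces, we may fix integers $r,m$ for which the following set $S$ almost surely has positive volume. A point $x$ is in $S$ if $\vol B(x,r)\ge1/m$ and $M\setminus B(x,r)$ has between $3$ and $m$ components of infinite volume. We call these components the \emph{branches} of $x$.

Mark $M$ with a Poisson process of unit intensity, which preserves unimodularity. Let $Z$ be the set of Poisson points in $S$ having no other Poisson point within distance $2r$. Given $M$, the event $Z\neq\emptyset$ has positive probability, and we condition on it.

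The balls $B_z=B(z,r)$ for $z\in Z$ are disjoint. By Theorem \ref{thm:nocore}, every region of infinite volume contains infinitely many of them. Rooting at $z$ with weight $1_{B_z}(p)/\vol B_z$ defines a finite non-zero measure $\lambda_Z$ on marked manifolds rooted at a point of $Z$. It satisfies the mass transport principle for counting measure on $Z$.

Join each $z\in Z$ to the nearest point of $Z$ in each of its branches. Almost surely distinct pairs of points of $Z$ have distinct distances, so this is well defined. Let $\mathcal T$ be the resulting graph.

\begin{lemma}\label{lem:forest}
The graph $\mathcal T$ is a forest with finite mean degree and with all degrees at least three. The endpoints of an edge are not separated by $B_y$ for any third point $y\in Z$.
\end{lemma}

\begin{proof}
Every point chooses between $3$ and $m$ neighbors, so the mean degree is finite by mass transport.

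Let $z$ choose $z'$ in the branch $W$, and suppose that $B_y$ separates $z$ from $z'$. Then $y\in W$, since otherwise the connected set $W\cup B_z$ would miss $B_y$. A shortest path from $z$ to $z'$ meets $B_y$, and $d(y,z')>2r$. Hence $d(z,y)<d(z,z')$, contradicting the choice of $z'$.

Suppose that there is a cycle, and let its longest edge be chosen by its endpoint $z$. By the previous paragraph, the two neighbors of $z$ on the cycle lie in the same branch of $z$. The other neighbor is nearer to $z$, again a contradiction.
\end{proof}

\begin{cor}\label{cor:nonfocal}
A marked unimodular random manifold is not focal.
\end{cor}

\begin{proof}
Otherwise, condition on the saturated event that there are at least three infinite-volume ends and an end $\xi$ is chosen. Each $z\in Z$ has at least two branches not containing $\xi$. Call the neighbors it chooses there its \emph{children}.

Suppose that $z'$ is a child of two distinct points $z_1,z_2$, lying in their branches $W_1,W_2$. Lemma \ref{lem:forest} gives $z_2\in W_1$ and $z_1\in W_2$. The connected set $M\setminus W_1$ misses $B_{z_2}$ and contains $z_1$, so it lies in $W_2$. But it contains a neighborhood of $\xi$, which is impossible.

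So every point has at least two children and at most one parent. This contradicts mass transport for the finite measure $\lambda_Z$.
\end{proof}

\section{The Maharam model}\label{sec:maharam}

\subsection{Shrinking the metric}

\begin{prop}\label{prop:shrink}
Let $\lambda_0\neq0$ be a unimodular measure on marked pointed manifolds $(M,g,p)$, possibly infinite. Let $u$ be $\lambda_0$-integrable with $0<u\le1$. There is a complete metric $g'$ on $M$, determined equivariantly by $g$ and by the function $u$ on $M$, such that
\[ \lambda=J(p)\,\lambda_0,\qquad\text{where }J=\mathrm{d}\vol_{g'}/\mathrm{d}\vol_g, \]
is finite and unimodular with respect to the volume of $g'$.
\end{prop}

\begin{proof}
Fix a smooth function $\beta:[0,\infty)\to[0,1]$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Put $\iota(y)=\frac12\min(1,\mathrm{inj}(y))$. Let $\kappa(y,\cdot)$ be the multiple of $\beta(d(y,\cdot)/\iota(y))$ satisfying
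\[ \int\bigl(\kappa(y,x)+|\nabla_x\kappa(y,x)|\bigr)\dd x=1 . \]
Set $h_0(x)=\int\kappa(y,x)u(y)\dd y$ and $h=h_0/(1+h_0)$. Since $\iota$ is locally bounded below, $h$ is smooth, and $0<h<1$. Mass transport gives
\[ \int(h+|\mathrm{d}h|)\dd\lambda_0\le\int(h_0+|\mathrm{d}h_0|)\dd\lambda_0\le\int u\dd\lambda_0<\infty . \]

Define $g'=h^2g+(\mathrm{d}\log h)^2$. Along a path of finite $g'$-length the function $\log h$ is bounded, so the path has finite $g$-length. Hence $g'$ is complete. As $n\ge2$,
\[ J=h^n\sqrt{1+h^{-4}|\mathrm{d}h|^2}\le h^n+h^{n-2}|\mathrm{d}h|\le h+|\mathrm{d}h|, \]
so $\lambda$ is finite. It is unimodular because the factor $J(p)J(q)$ is symmetric.
\end{proof}

\subsection{The Maharam extension}

\begin{prop}\label{prop:maharam}
A stationary random manifold $\nu$ of infinite volume which is not focal has a model which preserves ends.
\end{prop}

\begin{proof}
Give each pointed manifold a mark $s\in(0,\infty)$, and declare that moving the base point from $p$ to $q$ changes $s$ to $s/\Delta(p,q)$. The cocycle identity makes this rule consistent. By \eqref{eq:mtp} and a linear change of the variable $s$, the measure $\lambda_0=\nu\times\mathrm{d}s$ is unimodular.

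Apply Proposition \ref{prop:shrink} with $u=e^{-s}$. We obtain metrics $g'_{p,s}$ and, after normalization, a unimodular probability measure $\lambda$ with the same null sets as $\lambda_0$. For almost every $q$ we have
\begin{equation}\label{eq:reroot}
g'_{q,\,s/\Delta(p,q)}=g'_{p,s}.
\end{equation}

\emph{The new metric has infinite volume.} For each $c>0$ the function $1_{\{s\le c\}}/J$ is $\lambda$-integrable. So by Corollary \ref{cor:finite}, if $g'_{p,s}$ has finite volume then all the superlevel sets $\{H>t\}$ of $H=\Delta(p,\cdot)$, with $t>0$, have finite $g$-volume. For such a manifold the number
\[ t_0=\inf\{t:\vol_g\{H>t\}\le1\} \]
is positive and finite. The Borel set
\[ A=\bigl\{y:\vol_g\{z:\Delta(y,z)>2\}\le1\bigr\} \]
does not involve $p$, and it agrees almost everywhere with $\{H\ge t_0/2\}$. So it has finite positive volume. Then for a small rational $a>0$ the set $\{x:\vol_g(A\cap B(x,1))\ge a\}$ is bounded and has positive volume. By Theorem \ref{thm:nocore} for $\nu$, this has probability zero. Hence $\lambda$ is a model.

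\emph{The ends do not depend on the mark.} Fix $c>0$ and apply Lemma \ref{lem:compare} to $\lambda$, with $g'_{p,cs}$ as the second metric. This gives $\Einf(g'_{p,s})\subset\Einf(g'_{p,cs})$ almost everywhere. By Fubini's theorem, for almost every $(M,p)$ the set $\Einf(g'_{p,s})$ is the same for almost all $s$. By \eqref{eq:reroot} it is also the same for almost all base points.

Call this essential value $\mathcal E^*(M)$. It is a non-empty closed set of ends, and it is a Borel function of the unpointed manifold $(M,g)$. Lemma \ref{lem:compare} gives $\mathcal E^*\subset\Einf(g)$.

\emph{No end is lost.} Suppose that there is an end $\eta\in\Einf(g)\setminus\mathcal E^*$. Then $|\Einf(g)|\ge3$ by Lemma \ref{lem:compare}. Let $V$ be a neighborhood of $\eta$ containing no end of $\mathcal E^*$.

If $|\mathcal E^*|\ge2$, then for large $r$ the set of $x$ such that $B(x,r)$ separates two ends of $\mathcal E^*$ has positive volume. This set meets $V$ in a bounded set, which Theorem \ref{thm:nocore} for $\nu$ excludes. So $\mathcal E^*$ is a single end. Since $\nu$ is not focal, this has probability zero.
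\end{proof}

\section{Processes indexed by free groups}\label{sec:processes}

\begin{definition}
Let $F$ be a non-trivial countable free group. An \emph{$F$-process} is a random manifold with a family of points, $\omega=(M,g,(q_j)_{j\in F})$, such that:
\begin{enumerate}
\item its law is invariant under the reindexing action $\omega\cdot w=(M,g,(q_{wj})_{j\in F})$;
\item almost surely, every ball contains $q_j$ for only finitely many $j$.
\end{enumerate}
It is a process \emph{over $\nu$} if the law of $(M,g,q_1)$ has the same saturated null sets as $\nu$. Here $1$ is the identity of $F$.
\end{definition}

\subsection{From processes to models}
Put $d_*(x)=\min_jd(x,q_j)$ and define a continuous partition of unity by
\begin{equation}\label{eq:alpha}
\alpha_j(x)=\frac{\bigl(1+d_*(x)-d(x,q_j)\bigr)_+}{\sum_i\bigl(1+d_*(x)-d(x,q_i)\bigr)_+}.
\end{equation}
For a function $\varphi$ of $(\omega,x)$ which is invariant under reindexing, let
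\[ \lambda_0(\varphi)=\EE\int_M\alpha_1\varphi . \]
Invariance of the law gives
\[ \EE\iint\alpha_1(x)\alpha_j(y)\Phi(x,y)\dd x\dd y=\EE\iint\alpha_{j^{-1}}(x)\alpha_1(y)\Phi(x,y)\dd x\dd y \]
for every invariant $\Phi\ge0$. Summing over $j$ shows that $\lambda_0$ is unimodular. In the same way, every equivariant family $(a_j)$ of non-negative functions satisfies
\begin{equation}\label{eq:unfold}
\lambda_0\Bigl(\sum_ja_j\Bigr)=\EE\int_Ma_1 .
\end{equation}
In particular $\lambda_0$ does not depend on the choice of an equivariant partition of unity.

\begin{prop}\label{prop:processmodel}
Let $\nu$ be stationary of infinite volume. Every $F$-process over $\nu$ gives rise to a sofic model of $\nu$ in which every end where the points $q_j$ accumulate has infinite volume.
\end{prop}

\begin{proof}
The function
\[ \phi_x=\sum_{r\ge1}2^{-r}\frac{1_{B(x,r)}}{1+\vol B(x,r)} \]
takes values in $(0,1]$ and has integral at most one. By \eqref{eq:unfold}, the function $u=\sum_j\alpha_j\phi_{q_j}$ is $\lambda_0$-integrable. Let $g'$ and $\lambda$ be given by Proposition \ref{prop:shrink}. A Borel set $N\subset\MM$ is null for the law of $(M,g,p)$ if and only if it almost surely has zero volume in $M$. By \eqref{eq:null} this means that $\nu(N)=0$.

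Now take balls and volumes in $g'$. The function $\sum_j1_{B(q_j,1)}/\vol B(q_j,1)$ is $\lambda$-integrable by \eqref{eq:unfold}. By Corollary \ref{cor:finite}, a region of finite volume contains $q_j$ for only finitely many $j$. So $(M,g')$ has infinite volume, and so does every end where the points accumulate.

Finally, $(M,g',(q_j))$ is itself an $F$-process, and its associated unimodular measure is the finite measure $\lambda$. Proposition \ref{prop:closed} and Lemma \ref{lem:connected} below show that the model is sofic.
\end{proof}

\subsection{A process indexed by the integers}

\begin{prop}\label{prop:Z}
Every stationary random manifold $\nu$ of infinite volume has a $\ZZ$-process over it.
\end{prop}

\begin{proof}
The operator $K$ is a self-adjoint contraction of $L^2(M)$. If $Kf=\pm f$ then $|f|\le K|f|$, which gives
\[ \iint k(x,y)\bigl(|f(x)|-|f(y)|\bigr)^2\dd x\dd y\le0 . \]
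So $|f|$ is constant, and hence zero. By the spectral theorem $K^j\to0$ strongly.

Let $(X_j)$ be the random walk started from $\nu$. Its first step has a density, so $\PP(d(X_0,X_j)\le r)\to0$ for every $r$. Choose $N_1<N_2<\cdots$ such that $\PP(d(X_0,X_j)\le i)\le2^{-i}$ for all $j\ge N_i$.

Observe the walk at random times, with independent increments equal to $N_i$ with probability $1/(i(i+1))$. The resulting chain is stationary. Let $(q_j)_{j\in\ZZ}$ be its two-sided version. An increment is at least $N_i$ with probability $1/i$. Taking $i=\lceil\sqrt{|j|}\,\rceil$, we get for $i\ge r$
\[ \PP\bigl(d(q_0,q_j)\le r\bigr)\le(1-1/i)^{|j|}+2^{-i}. \]
This is summable over $j$, so the family is locally finite by the Borel--Cantelli lemma.
\end{proof}

\subsection{A process which reaches every end}

\begin{prop}\label{prop:branching}
Let $\nu$ be stationary, and let $\lambda$ be a model of $\nu$ with $|\Einf(g')|\ge3$ almost surely. Let $F$ be free on $s_1,s_2,\ldots$. There is an $F$-process over $\nu$ whose points accumulate at every end in $\Einf(g')$.
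\end{prop}

\begin{proof}
Take $Z$ and $\mathcal T$ from \S\ref{sub:forest}. A mixture of $F$-processes is an $F$-process, so the splitting into countably many pieces made there does no harm.

Let $T$ be simple random walk on $\mathcal T$. All degrees are at least three, so the edge boundary of a finite set is at least a third of its total degree. Cheeger's inequality \cite[Chapter 6]{LP} gives $\|T\|\le\rho=2\sqrt2/3<1$ on $\ell^2(Z,\deg)$.

We also need a kernel that connects different trees. Let
\[ \psi(z,z')=\sum_{l\ge1}2^{-l}\frac{1_{B(z,l)}(z')}{|Z\cap B(z,l)|}. \]
For $z'\ne z$ put $Q(z,z')=\min(\psi(z,z'),\psi(z',z))/\deg z$, and let $Q$ hold at $z$ with the remaining probability, which is at least $1/2$. Then $Q$ is reversible with respect to $\deg$ and has positive entries. Choose positive integers $N_k$ with $\sum_k2\rho^{N_k}<1$, and set
\[ P_k=Q\,T^{N_k}Q . \]
These are reversible Markov kernels with $\|P_k\|\le\rho^{N_k}$.

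Sample a marked manifold with root $q_1\in Z$ from the finite measure $\deg\cdot\lambda_Z$, normalized. Whenever the word $js_k^{\pm1}$ is longer than $j$, sample $q_{js_k^{\pm1}}$ independently from $P_k(q_j,\cdot)$. By reversibility and mass transport, the law of the marked manifold with the pair $(q_1,q_{s_k})$ is symmetric in the two points. Given this pair, the two halves of the Cayley tree are sampled independently by the same rule. So the law is invariant under reindexing.

The expected number of indices $j$ with $q_j=z$, given the marked manifold and $q_1$, is at most
\[ \sqrt{\frac{\deg z}{\deg q_1}}\;\sum_{l\ge0}\Bigl(\sum_k2\rho^{N_k}\Bigr)^l<\infty . \]
As $Z$ is locally finite, we have an $F$-process. None of the steps changed the saturated null sets of $(M,g)$, so it is a process over $\nu$.

Let $V$ be a neighborhood of an end in $\Einf(g')$, and choose $z\in Z$ with $B_z\subset V$. The connected set $M\setminus V$ meets at most one branch of $z$, so some branch $W$ is contained in $V$. Let $z'$ be the neighbor chosen by $z$ in $W$. Simple random walk from $z'$ avoids $z$ forever with probability at least $1/2$. In that case it stays in $W$, by Lemma \ref{lem:forest}. Therefore
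\[ P_k(q_1,V)\ge\tfrac14\,Q(q_1,z')>0\qquad\text{for all }k. \]
The points $q_{s_k}$ are conditionally independent, so infinitely many of them lie in $V$. It suffices to consider countably many neighborhoods $V$.
\end{proof}

\section{Approximation by closed manifolds}\label{sec:closed}

A closed manifold, possibly disconnected, defines a random manifold: choose a uniform point and take its component. Let $\mathcal S$ be the weak closure of the set of these measures.

\begin{lemma}\label{lem:connected}
The set $\mathcal S$ is convex. Every $\lambda\in\mathcal S$ of infinite volume is a limit of closed connected manifolds.
\end{lemma}

\begin{proof}
Convexity follows by taking disjoint unions of copies. Fix $r$ and $\varepsilon$. For large $R$ the inequality $\vol B(p,r+1)<\varepsilon\,\vol B(p,R)$ has $\lambda$-probability greater than $1-\varepsilon$. The same then holds in good approximations to $\lambda$.

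Discard the components containing no such point $p$, which carry at most an $\varepsilon$-fraction of the volume. Choose one such point in each remaining component. Join these components by connected sums inside the unit balls about the chosen points, with a negligible change of volume. This affects the $r$-balls of at most an $\varepsilon$-fraction of the points.
\end{proof}

\begin{prop}\label{prop:closed}
Let $(M,(q_j))$ be an $F$-process with $m=\EE\int\alpha_1<\infty$. Then the random manifold $\lambda(\varphi)=m^{-1}\EE\int\alpha_1\varphi$ belongs to $\mathcal S$.
\end{prop}

\begin{proof}
Let $\Omega$ be the space of manifolds with $F$-indexed families of points. Its topology is that of pointed smooth convergence together with convergence of each $q_j$. The group $F$ acts on $\Omega$ by homeomorphisms.

\emph{Step 1: finite actions.} Take $N$ independent samples $\omega_v$ of the process, with underlying manifolds $(M_v,g_v)$. For a generator $s$, the empirical distributions of $(\omega_v\cdot s)$ and $(\omega_v)$ have the same limit as $N\to\infty$. So we can choose a permutation $v\mapsto vs$ such that $\omega_{vs}$ is close to $\omega_v\cdot s$ for a proportion of the $v$ tending to one.

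These permutations define a right action of $F$. Take its product with a suitable finite quotient of $F$, repeating each sample. We may then assume that each non-trivial element acts without fixed points for large $N$. We keep the letter $N$ for the size of the resulting set.

For most $v$, closeness provides an almost isometric diffeomorphism $f_{v,s}$ from a large open subset of $M_v$ into $M_{vs}$. Put $f_{vs,s^{-1}}=f_{v,s}^{-1}$, and define $f_{v,w}$ by composing along the reduced word $w$. Wherever the left side is defined, we have the exact identity
\begin{equation}\label{eq:exact}
f_{vw,w'}\circ f_{v,w}=f_{v,ww'}.
\end{equation}
This is where freeness of $F$ is used.

Enumerate $F$. Call $(v,w)$ \emph{$\delta$-accurate} if $f_{v,w}$ is defined on $B(q_1,1/\delta)$, is $\delta$-close to an isometry there in the $C^{\lceil1/\delta\rceil}$ norm, and takes $q_{wj}$ to within $\delta$ of $q_j$ for the first $\lceil1/\delta\rceil$ elements $j$. For fixed $\delta$ and $w$, the proportion of $v$ for which this holds tends to one as $N\to\infty$.

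\emph{Step 2: parameters.} Fix $r$ and $\varepsilon$. Choose $R>r+10$ with
\[ \EE\int_{M\setminus B(q_1,R-r-1)}\alpha_1<\varepsilon . \]
Let $I(\omega)=\{j:d(q_1,q_j)\le10R\}$, a finite set. Given $\eta>0$, choose a finite set $W_0\ni1$ containing $I(\omega)$ with probability greater than $1-\eta$. Then choose a finite symmetric set $W\supset W_0$ and a compact set $\Omega_0\subset\{\omega:I(\omega)\subset W\}$ of probability greater than $1-\eta/|W_0|$.

Call $v$ \emph{good} if $\omega_v\in\Omega_0$ and $(v,w)$ is $\delta$-accurate for all $w\in W^2$. Call $v$ \emph{very good} if $I(\omega_v)\subset W_0$ and $vw$ is good for all $w\in W_0$. For large $N$, all but a $3\eta$-fraction of the $v$ are very good. Since $\int\alpha_1$ has finite mean, the law of large numbers lets us fix $\eta$ so that for large $N$
\begin{equation}\label{eq:verygood}
\sum_{v\text{ not very good}}\int_{M_v}\alpha_1<\varepsilon N .
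\end{equation}
From now on $o(1)$ denotes a quantity which tends to zero with $\delta$, uniformly over good $v$, and $N$ is large depending on $\delta$.

\emph{Step 3: gluing.} For good $v$ let $D_v\subset M_v$ be the open ball of radius $2R$ about $q_1$. For good $v$ and $vw$ with $w\in W$, identify $x\in D_v$ with $f_{v,w}(x)$ whenever the latter lies in $D_{vw}$.

This relation is symmetric. It is also transitive. Indeed, if $x\in D_v$ is carried by $w$ and then by $w'$ into $D_{vww'}$, then \eqref{eq:exact} and accuracy give $d(q_1,q_{ww'})\le4R+o(1)$ in $M_v$. Hence $ww'\in W$.

The relation is closed, its quotient map is open, and it identifies no two points of one $D_v$. So the quotient is a smooth Hausdorff manifold $X$, possibly disconnected, with the $D_v$ as charts.

Choose smooth cutoffs $\chi_v\ge0$ which are compactly supported in $D_v$ and equal to $1$ on $B(q_1,2R-1)$. By compactness of $\Omega_0$, their derivatives of each order can be bounded uniformly. On the union of the balls of radius $2R-1$ use the metric
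\[ g_X=\frac{\sum_v\chi_vg_v}{\sum_v\chi_v}. \]
At most $|W|$ charts meet at a point. So on each of these balls $g_X$ is $o(1)$-close to $g_v$, in every fixed $C^l$ norm.

\emph{Step 4: volume.} Let $U\subset X$ be the union of the open $R$-balls about $q_1$ in the very good charts. For good $v$, let $a_v$ be the function $\alpha_1$ of $\omega_v$ on $D_v$, extended by zero to $X$. We claim that
\begin{equation}\label{eq:unity}
\sum_va_v=1+o(1)\quad\text{on }U .
\end{equation}
Let $x$ lie in the $R$-ball of a very good chart $v$. Every index $j$ with $\alpha_j(x)>0$ in $M_v$ has $d(x,q_j)<R+1$. So $j\in W_0$, the vertex $vj$ is good, and $x$ lies in $D_{vj}$.

Conversely, let $x$ lie in a chart $D_{vj}$. In both $M_v$ and $M_{vj}$, the points entering formula \eqref{eq:alpha} at $x$ lie within $10R$ of $q_1$, so their indices are in $W$. By accuracy these points correspond under $f_{v,j}$ up to an error $o(1)$. The denominator in \eqref{eq:alpha} is at least one, so $a_{vj}(x)=\alpha_j(x)+o(1)$. Summing over $j$ proves \eqref{eq:unity}.

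By \eqref{eq:unity} and the law of large numbers, $\vol\,U\le(m+\varepsilon)N$. Define a measure on $U$ by
\[ \mu=\sum_{v\text{ very good}}a_v\,1_{B(q_1,R-r-1)}\,\vol_X , \]
where each ball is taken in the chart $D_v$. Its density is at most $1+o(1)$. By \eqref{eq:verygood} and the choice of $R$, its mass is at least $(m-3\varepsilon)N$.

\emph{Step 5: doubling.} The closed $r$-neighborhood of the support of $\mu$ is a compact subset of $U$. Choose a compact smooth domain $D\subset U$ containing it in its interior. Double $D$ along its boundary, and smooth the metric in a thin collar with a negligible change of volume. This is a closed manifold. By Step 4, its uniform measure is within $O(\varepsilon/m)$ in total variation of the normalized sum of the two copies of $\mu$.

The $r$-ball about a $\mu$-random point is $o(1)$-close to the corresponding ball in its chart $M_v$. Up to an error $O(\varepsilon/m)+o(1)$ in total variation, the pair $(M_v,x)$ is distributed as $\sum_v\alpha_1\vol_{M_v}$, normalized. By the law of large numbers this distribution converges to $\lambda$. Let $N\to\infty$, then $\delta\to0$, and finally $\varepsilon\to0$ and $r\to\infty$. A diagonal sequence of the doubles converges to $\lambda$.
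\end{proof}

\section{Proof of the main results}

\subsection{Sofic models}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A sofic model exists by Propositions \ref{prop:Z} and \ref{prop:processmodel}.

The implication (1)$\Rightarrow$(2) is Proposition \ref{prop:maharam}. If $\nu$ is focal, then an ends-preserving model would be a marked unimodular random manifold which is focal. So Corollary \ref{cor:nonfocal} gives (2)$\Rightarrow$(1). Clearly (3)$\Rightarrow$(2).

Assume (2). On the saturated event $|\Einf(g)|\le2$, take the sofic model coming from a $\ZZ$-process. It preserves ends by Lemma \ref{lem:compare}. On the complementary event, apply Proposition \ref{prop:branching} to the model given by (2). We get a process accumulating at every end in $\Einf(g)$. In the sofic model of Proposition \ref{prop:processmodel} all these ends have infinite volume, and by Lemma \ref{lem:compare} no others do. A convex combination of the two models is sofic by Lemma \ref{lem:connected}. This proves (3).
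\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:AL}]
A unimodular random manifold is stationary, and taking $g'=g$ gives a model which preserves ends. Apply the implication (2)$\Rightarrow$(3).
\end{proof}

\subsection{A topologically distinguished end}\label{sec:example}
We use two results on $3$-manifolds. Call a compact orientable $3$-manifold \emph{simple} if it is irreducible, boundary-irreducible, anannular and atoroidal.

The first is due to Myers \cite[Theorem 1.1]{Mye}. In a compact connected orientable $3$-manifold without spherical boundary components, every knot is homotopic to a knot with simple exterior.

The second is a standard case of Thurston's hyperbolization theorem \cite{Mor}. Take a simple manifold with a boundary component of genus at least two. Remove its boundary tori, and the curves of a pants decomposition of the rest of its boundary. The result has a complete hyperbolic metric of finite volume with totally geodesic boundary.

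\begin{proof}[Proof of Theorem \ref{thm:example}]
We begin with $n=3$.

\emph{The manifolds.} Let $Y$ be a handlebody of genus two. Fix three meridians which cut $\partial Y$ into two pairs of pants. Choose two orientation-preserving embeddings $e_1,e_2:Y\to\mathrm{int}\,Y$ with disjoint images, each inducing multiplication by $2$ on $H_1(Y)=\ZZ^2$. Let $P$ be $Y$ with the interiors of the two images removed.

For $a=(a_1,a_2,\ldots)\in\{1,2\}^{\mathbb N}$ let $Y_a$ be the direct limit of
\[ Y\xrightarrow{\,e_{a_1}\,}Y\xrightarrow{\,e_{a_2}\,}Y\longrightarrow\cdots . \]
Then $H_1(Y_a)=\ZZ[\frac12]^2$. The space $Y_a$ contains a nested family of handlebodies, each with two children and one parent. The corresponding copies of $P$ form an open subset of $Y_a$, in which they are glued along a trivalent tree.

Choose a null-homotopic knot in $P$ with simple exterior. Let $L$ be the union of the copies of this knot and of the three meridians on every gluing surface. Let $M_a$ be the union of the copies of $P$ with $L$ removed.

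Each piece of $M_a$ is hyperbolic, with boundary a union of totally geodesic thrice-punctured spheres. Every homeomorphism between such spheres is isotopic to an isometry, so the metrics glue. The annular cusps on the two sides of a removed meridian match along horocycles of equal length and form a torus cusp. Hence $M_a$ is a complete hyperbolic manifold. Its isolated ends are the cusps. Its other ends are the ends of the tree. These have infinite volume and form a Cantor space.

\emph{The stationary measure.} Choose disjoint cusp neighborhoods in the same way in every piece. Let $f$ be the exponential of the depth inside them, and let $f=1$ elsewhere. In the upper half-space model, the mean of the height over a sphere of radius $t$ is $t/\sinh t$ times the height of its center. So $Kf=\theta f$ at depth greater than one, where $\theta<1$. It follows that $Kf\le\theta f+e^2$ everywhere. Thus $\EE f(X_j)$ is bounded along a random walk on $M_a$.

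Every pointed manifold $(M_a,x)$ is isometric to some $(M_{a'},x')$ with $x'$ in the first piece. Those with $f(x')\le C$ form a compact subset of $\MM$. So the Ces\`aro averages of the laws of $(M_a,X_j)$ are tight. Since $K$ acts continuously on bounded continuous functions on $\MM$, any limit $\nu$ is stationary. It is concentrated on the manifolds $M_a$.

\emph{The distinguished end.} For a manifold $M$, let $\Per\subset H_1(M)$ be the subgroup generated by the classes which can be represented in every neighborhood of some isolated end. Call an end \emph{full} if the first homology of each of its neighborhoods surjects onto $H_1(M)/\Per$. This notion is invariant under homeomorphisms. It is expressed by countably many conditions on the maps induced by inclusions of end neighborhoods. So the set of manifolds with exactly one full end is Borel, and that end is a Borel choice.

In $M_a$ the subgroup $\Per$ is generated by the meridians and longitudes of $L$. All of them vanish in $H_1(Y_a)$. Conversely, a cycle in $M_a$ which bounds in $Y_a$ bounds in one of the handlebodies. That handlebody is obtained from finitely many pieces by filling in $L$ and attaching smaller handlebodies. So the cycle is homologous in $M_a$ to a combination of meridians of $L$ and meridians of handlebodies, and it lies in $\Per$. Push-offs of the gluing surfaces lie in $M_a$ and carry generators of $H_1(Y_a)$. We conclude that
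\[ H_1(M_a)/\Per\cong H_1(Y_a)=\ZZ[\tfrac12]^2 . \]

Let $\xi$ be the end defined by the increasing sequence of handlebodies. Each of its neighborhoods contains push-offs of the boundaries of all sufficiently large handlebodies in that sequence. So $\xi$ is full. Every other end has a neighborhood inside a single handlebody, whose homology is finitely generated. As $\ZZ[\frac12]^2$ is not finitely generated, $\xi$ is the only full end.

\emph{Conclusion.} Let $\mathcal C$ be the class of manifolds homeomorphic to some $M_a$. Statement (1) follows from Corollary \ref{cor:nonfocal}, applied to the full end.

Now give a member of $\mathcal C$ any complete hyperbolic metric. An end of finite volume has a connected neighborhood contained in the thin part. By the Margulis lemma, the fundamental group of this neighborhood has virtually abelian image. On the other hand, every neighborhood of a non-isolated end contains a whole piece, whose fundamental group injects and is not virtually abelian. So all the non-isolated ends have infinite volume, and (2) follows from (1).

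For $n\ge4$ use the Riemannian products $M_a\times S^{n-3}$. The geodesic walk projects to a non-trivial radial walk on $M_a$, so $f$ satisfies the same inequality with another $\theta<1$. The ends and the group $H_1/\Per$ are unchanged, since for $n=4$ the class of the circle lies in $\Per$. The same argument gives (1).
\end{proof}

\end{document}
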